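\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}
\usepackage[margin=2.6cm,bmargin=3cm,tmargin=3cm]{geometry}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle {#1}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
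\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Locality and convexity in discrete optimal transport]{On locality and convexity in discrete optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $\Y$ of states of a finite reversible Markov chain is called local if any two probability measures on $\Y$ are joined by a discrete transport geodesic supported in $\Y$. Erbar, Maas, and Wirth proved that retracts are local. We show that locality is governed by the length of the detours through the complement of $\Y$. For the logarithmic mean, it is necessary that no detour be shorter than the transport distance within $\Y$. The same inequality is sufficient if it holds with a margin, which tends to zero with the mesh size of the complement. For arbitrary means we give a sufficient condition on the number of edges of a detour, with an asymptotically optimal constant. Both sufficient conditions contain the retraction theorem, and both apply to sets that are not retracts.
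\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The discrete transport metrics $\W$ of \cite{CHLZ12,Ma11,Mie11} take over the role of the Kantorovich metric $W_2$ when the underlying space $\X$ is the state space of a finite Markov chain. Their geodesics are the basis of a theory of discrete Ricci curvature \cite{EM12}, but they are rarely explicit, and even their support is hard to determine.

Following Erbar, Maas, and Wirth \cite{EMW19}, a subset $\Y\subseteq\X$ has the \emph{weak locality} property if any two probability measures supported in $\Y$ are the endpoints of a geodesic that remains supported in $\Y$. For brevity we call such a set \emph{local}. For $W_2$ over a geodesic space, locality amounts to convexity: leaving $\Y$ never provides a shortcut. For $\W$, the main theorem of \cite{EMW19} states that $\Y$ is local if there is a \emph{retraction} of all of $\X$ onto $\Y$. It is also shown there that an edge of a triangle is not local. We are not aware of a later improvement of this sufficient condition, or of a general necessary one. For a variant of $\W$ with a source term, Mao, Wang, and Xue \cite{MWX26} recently proved that locality fails altogether.

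\medskip

The purpose of this paper is to show that locality for $\W$ is again a form of convexity. For distinct $y,y'\in\Y$, let $\sD(y,y')$ be the transport distance from $\delta_y$ to $\delta_{y'}$ within $\Y$. Let $\sE(y,y')$ be the least transport distance, within $\X\setminus\Y$, from a probability measure on the neighbours of $y$ to one on the neighbours of $y'$. Choose the mesh size $h$ so that all positive rates within $\X\setminus\Y$ are at least $h^{-2}$. For the logarithmic mean, which is the case relevant to entropy and curvature, we prove for every connected $\Y$ that
\begin{align}\label{eq:intro-1}
 \sE\geq\sD+C_\Y\,(h+h^{1/3})
 \quad\Longrightarrow\quad \Y\text{ is local}
 \quad\Longrightarrow\quad \sE\geq\sD\;;
\end{align}
see Theorems \ref{thm:metric} and \ref{thm:necessary}. The constant depends only on $\Y$ and the rates within $\Y$. Nothing is assumed about the size, the degrees, or the structure of the complement. In particular, \eqref{eq:intro-1} characterises locality in the limit $h\to0$, apart from the case of equality.

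Our second result holds for every admissible mean, has an absolute constant, and can be checked by counting edges. Normalise the positive rates within $\Y$ to be at least $1$, and let $\Delta$ bound the total jump rate at each point of $\X$. Let $\sd$ be the graph distance in $\Y$, and let $\sn(y,y')$ be the graph distance in $\X\setminus\Y$ between the neighbours of $y$ and those of $y'$. By Theorem \ref{thm:combinatorial},
\begin{align}\label{eq:intro-2}
 \sn\geq\big(w\sqrt{\Delta/2}+C\Delta^{1/3}\big)\,\sd
 \quad\Longrightarrow\quad \Y\text{ is local}\;,
\end{align}
where $w$ is the transport distance between the two Dirac measures on an edge with unit rates. The constant $w$ cannot be lowered. The theorem also has a version with $\sD$ in place of $w\sd$, whose leading term is optimal for every $\Y$ (Proposition \ref{prop:sharp}). As an application, in expanders of large girth all subtrees of diameter at most $c\log|\X|$ are local, although no such subtree with more than one point is a retract.

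We prove both sufficient conditions in a more general form. One may first retract a subset of $\X$ onto $\Y$, and then only the detours through the remaining points have to be long. The theorem of \cite{EMW19} is the case in which no points remain.

We also obtain a partial converse to that theorem. For the logarithmic mean, a local set is a retract of the set of points at distance at most one from it, and it is convex in the graph $\X$, whatever the rates. This determines all local sets for simple random walks on cycles, on boxes in $\Z^d$, and on convex pieces of the honeycomb lattice.

Our results do not give an exact criterion for every Markov chain. They leave open the window between the two bounds in \eqref{eq:intro-1}. Some margin is needed there (Remark \ref{rem:margin}), but we do not claim that the exponent $\frac13$ is optimal.

\medskip

As in \cite{EMW19}, we prove locality by extending Hamilton--Jacobi subsolutions and applying the duality formula of \cite{GLM19,EMW19}. Our extensions are nonlinear. They start from a min--max formula modelled on McShane's extension of Lipschitz functions \cite{McS34}. This solves a Hamilton--Jacobi inequality in an auxiliary continuous variable, and averaging in that variable gives the discrete inequality up to an error. The error is absorbed by adding a small multiple of an average over $\Y$, taken over sets that grow with the distance from $\Y$, as in extensions of Whitney type (see, e.g., \cite{LN05}). The necessary conditions develop the first variation argument used for the triangle in \cite[Section 6]{EMW19}.

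\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:partial} we introduce partial retractions and reduce locality to a boundary value problem. The two sufficient conditions are proved in Sections \ref{sec:metric} and \ref{sec:combinatorial}, and the necessary conditions in Section \ref{sec:necessary}. Section \ref{sec:sharp} shows that the constant in \eqref{eq:intro-2} is optimal.

\section{The discrete transport distance}\label{sec:prelim}

Let $(\X,Q,\pi)$ be a \emph{Markov triple}: $\X$ is finite, and the rates $Q:\X\times\X\to\R_+$ vanish on the diagonal, are irreducible, and are reversible with respect to the probability measure $\pi$. We write $x\sim x'$, and call $\{x,x'\}$ an edge, if $Q(x,x')>0$. If $Q$ takes values in $\{0,1\}$ we speak of a simple random walk.

We fix an \emph{admissible mean}, that is, a continuous function $\Lambda:\R_+^2\to\R_+$ that is smooth on $(0,\infty)^2$, symmetric, $1$-homogeneous, concave, non-decreasing in each variable, and satisfies $\Lambda(1,1)=1$. Such a function is superadditive, and
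\begin{align*}
 \min\{a,a'\}\leq\Lambda(a,a')\leq\tfrac12(a+a')\;.
\end{align*}
The logarithmic mean is $(a-a')/(\log a-\log a')$. It is at least $\sqrt{aa'}$ and vanishes if $aa'=0$.

Every subset $S\subseteq\X$ carries the restricted rates. For $\nu\in\R_+^S$, $f\in\R^S$, and an anti-symmetric $V\in\R^{S\times S}$ vanishing off the edges, put
\begin{gather*}
 \hat\nu(x,x')=\Lambda\big(\nu(x)Q(x,x'),\nu(x')Q(x',x)\big)\;,\qquad
 \nabla f(x,x')=f(x')-f(x)\;,\\
 \nabla\cdot V(x)=\sum_{x'\in S}V(x,x')\;,\qquad
 \|\nabla f\|_\nu^2=\sum_e\hat\nu(e)|\nabla f(e)|^2\;,\qquad
 \A(\nu,V)=\sum_e\frac{V(e)^2}{\hat\nu(e)}\;.
\end{gather*}
Here $e$ runs over the unoriented edges in $S$, and $v^2/0$ is $0$ for $v=0$ and $\infty$ otherwise. We will often use that, for $p\in\R_+^S$,
\begin{align}\label{eq:weights}
 \min\{p(x),p(x')\}\,\hat\nu(x,x')\leq\widehat{p\nu}(x,x')\;.
\end{align}
The transport distance on the set $\P(S)$ of probability measures on $S$ is given by
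\begin{align*}
 \W_S^2(\mu_0,\mu_1)=\inf\bigg\{\int_0^1\A(\mu_t,V_t)\dd t\ :\ \dot\mu_t+\nabla\cdot V_t=0\bigg\}\;,
\end{align*}
where $(\mu_t)$ is an absolutely continuous curve in $\P(S)$ from $\mu_0$ to $\mu_1$. It may be infinite if $S$ is disconnected. By reparametrisation, $\W_S$ is bounded by the length $\int\sqrt{\A}\dd t$ of any connecting curve. If $S$ is connected, the infimum is finite and attained, and minimisers are constant speed geodesics; see \cite{EM12} and \cite[Section 2]{EMW19}. By a geodesic we always mean such a minimiser.

\begin{definition}[Subsolution]
A \emph{subsolution} on $S$ is a Lipschitz map $\phi:[0,1]\to\R^S$ such that, for a.e.\ $t$,
\begin{align}\label{eq:HJ}
 \ip{\dot\phi_t,\nu}+\tfrac12\|\nabla\phi_t\|_\nu^2\leq0\qquad\text{for all }\nu\in\R_+^S\;.
\end{align}
\end{definition}

Equivalently, $\phi$ is non-increasing in $t$ and $\|\nabla\phi\|_\nu^2\leq2\ip{|\dot\phi|,\nu}$. If both rates of an edge $\{y,y'\}$ are at least $q$, the choice $\nu=a\delta_y+a'\delta_{y'}$ gives
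\begin{align}\label{eq:edge}
 q\,\Lambda(a,a')\,|\nabla\phi(y,y')|^2\leq2\big(a|\dot\phi(y)|+a'|\dot\phi(y')|\big)\qquad(a,a'\geq0)\;.
\end{align}
Along any solution of the continuity equation, Young's inequality yields $\frac{\mathrm d}{\mathrm dt}\ip{\phi_t,\mu_t}\leq\frac12\A(\mu_t,V_t)$. Hence
\begin{align}\label{eq:two-time}
 \ip{\phi_{t+\tau},\mu'}-\ip{\phi_t,\mu}\leq\frac{\W_S^2(\mu,\mu')}{2\tau}\qquad(0\leq t<t+\tau\leq1)\;.
\end{align}
The following result was proved by Gangbo, Li, and Mou \cite{GLM19} for symmetric rates, and in \cite[Section 3]{EMW19} in general. It is stated there both for $C^1$ and for $H^1$ subsolutions, so it holds for Lipschitz ones.

\begin{theorem}[Duality formula]\label{thm:duality}
If $S$ is connected and $\mu_0,\mu_1\in\P(S)$, then $\frac12\W_S^2(\mu_0,\mu_1)$ is the supremum of $\ip{\phi_1,\mu_1}-\ip{\phi_0,\mu_0}$ over all subsolutions $\phi$ on $S$.
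\end{theorem}

\section{Partial retractions and detours}\label{sec:partial}

In Sections \ref{sec:partial}--\ref{sec:combinatorial}, $\Y\subseteq\X$ is connected and has at least two points. We write $\sd$ for the graph distance in $\Y$, $B(y,R)$ for its closed balls, and $d_*$ for its diameter. We set
\begin{align*}
 \sD(y,y')=\W_\Y(\delta_y,\delta_{y'})\;.
\end{align*}

\begin{definition}[Partial retraction]
A \emph{partial retraction} onto $\Y$ is a map $T:\U\to\Y$, where $\Y\subseteq\U\subseteq\X$, such that
\begin{enumerate}
\item[(R1)] $T$ is the identity on $\Y$;
\item[(R2)] $\sum_{x'\in T^{-1}(y')}Q(x,x')\leq Q(y,y')$ whenever $y\neq y'$ and $x\in T^{-1}(y)$.
\end{enumerate}
\end{definition}

For $\U=\X$ this is a retraction in the sense of \cite{EMW19}, and we then call $\Y$ a \emph{retract}. At the other extreme, the identity of $\U=\Y$ is always a partial retraction.

\begin{definition}[Detours]
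Given a partial retraction $T:\U\to\Y$, put $\cZ=\X\setminus\U$. Let $N_y$ be the set of points of $\cZ$ with a neighbour in $T^{-1}(y)$, and let $N=\bigcup_yN_y$. For $y\neq y'$ define
\begin{align*}
 \sn_T(y,y')&=\inf\big\{\sd_\cZ(z,z'):z\in N_y,\ z'\in N_{y'}\big\}\;,\\
 \sE_T(y,y')&=\inf\big\{\W_\cZ(\alpha,\beta):\alpha\in\P(N_y),\ \beta\in\P(N_{y'})\big\}\;,
\end{align*}
where $\sd_\cZ$ is the graph distance in $\cZ$ and $\inf\emptyset=\infty$. If $\U=\Y$ we write $\sn$ and $\sE$.
\end{definition}

For a retraction we have $\sn_T=\sE_T=\infty$. The argument of \cite[Section 4]{EMW19} reduces locality to a problem on $\cZ$.

\begin{lemma}\label{lem:glue}
Suppose that for every subsolution $\phi$ on $\Y$ there is a subsolution $\psi$ on $\cZ$ with
\begin{align}\label{eq:boundary}
 \psi_t(z)=\phi_t(y)\qquad\text{for all }t\in[0,1],\ y\in\Y,\ z\in N_y\;.
\end{align}
Then every subsolution on $\Y$ extends to a subsolution on $\X$, and $\Y$ is local.
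\end{lemma}

\begin{proof}
For $\nu\in\R_+^\U$ and $y\neq y'$, superadditivity of $\Lambda$ and (R2) give
\begin{align*}
 \sum_{x\in T^{-1}(y)}\ \sum_{x'\in T^{-1}(y')}\hat\nu(x,x')\leq\widehat{T_\#\nu}(y,y')\;.
\end{align*}
Thus $\|\nabla(\phi\circ T)\|_\nu\leq\|\nabla\phi\|_{T_\#\nu}$, and $\phi\circ T$ is a subsolution on $\U$. The function equal to $\phi\circ T$ on $\U$ and to $\psi$ on $\cZ$ has zero gradient on all edges between $\U$ and $\cZ$. It is therefore a subsolution on $\X$. Theorem \ref{thm:duality} now gives $\W_\Y\leq\W_\X$ on $\P(\Y)$, so geodesics in $\P(\Y)$, extended by zero, are geodesics in $\P(\X)$.
\end{proof}

Both of our constructions of $\psi$ start from the following observation.

\begin{lemma}\label{lem:minmax}
Let $\phi$ be a subsolution on $\Y$. Let $G:[0,1]\times\R^m\to\R$ be obtained by taking suprema and infima of functions $(t,s)\mapsto\ip{\phi_t,c(s_i)}$, where $1\leq i\leq m$ and $c:\R\to(\P(\Y),\W_\Y)$ is $1$-Lipschitz. Then $G$ is Lipschitz and non-increasing in $t$, and
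\begin{align*}
 \Big(\sum_{i=1}^m|\partial_{s_i}G|\Big)^2\leq2|\partial_tG|\qquad\text{a.e.}
\end{align*}
Moreover, $G_t$ has Lipschitz constant at most $\sup_{\mu\in\P(\Y)}\|\nabla\phi_t\|_\mu$ for the norm $|\cdot|_\infty$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, each building block has the stated Lipschitz constant in $s$. The building blocks are uniformly Lipschitz in $t$, and by \eqref{eq:two-time} they satisfy
\begin{align*}
 G_{t+\tau}(s+\tau v)\leq G_t(s)+\tfrac\tau2|v|_\infty^2\qquad(v\in\R^m)\;.
\end{align*}
These properties pass to suprema and infima. At a point of differentiability, let $\tau\to0$ and optimise over $v$.
\end{proof}

\section{Locality in the absence of shortcuts}\label{sec:metric}

In this section $\Lambda$ is the logarithmic mean. We fix a partial retraction $T$ and a number $h>0$ such that
\begin{align}\label{eq:mesh}
 Q(z,z')\geq h^{-2}\qquad\text{for all }z,z'\in\cZ\text{ with }z\sim z'\;.
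\end{align}
We work with the class
\begin{align*}
 \F=\big\{f\in\R^\cZ:\|\nabla f\|_\nu^2\leq\nu(\cZ)\text{ for all }\nu\in\R_+^\cZ\big\}\;.
\end{align*}
Its analogue for the arithmetic mean is familiar from the theory of intrinsic metrics on graphs \cite{Dav93}.

\begin{lemma}\label{lem:cutoff}
\begin{enumerate}
\item[(i)] If $f\in\F$, then $|\nabla f|\leq2h$ on every edge of $\cZ$, and for all $x\in\cZ$ we have $\sum_{x'\in\cZ}Q(x,x')|\nabla f(x,x')|^4\leq4h^2$.
\item[(ii)] Let $u:\cZ\to[0,1]$ satisfy $u/K\in\F$, where $0<K\leq1/h$. Then
\begin{align*}
 \|\nabla(u^4)\|_\nu^2\leq2^{11}K^2\,\Lambda\big(\nu(\cZ),\ip{u^4,\nu}\big)\qquad\text{for all }\nu\in\R_+^\cZ\;.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the first bound take $\nu=\delta_x+\delta_{x'}$. For the second, call the sum $\Sigma$ and take
\begin{align*}
 \nu=\delta_x+\frac1{4h^2}\sum_{x'}Q(x,x')|\nabla f(x,x')|^4\,\delta_{x'}\;.
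\end{align*}
As $\Lambda$ dominates the geometric mean, \eqref{eq:mesh} gives $\hat\nu(x,x')\geq Q(x,x')|\nabla f(x,x')|^2/(2h^2)$. Hence $\Sigma/(2h^2)\leq1+\Sigma/(4h^2)$.

(ii) Orient each edge $(x,x')$ so that $u(x)\leq u(x')$. If $u(x')\leq2u(x)$, then $|\nabla(u^4)|^2\leq2^{10}u(x)^4|\nabla u|^2$. By \eqref{eq:weights}, these edges contribute at most
\begin{align*}
 2^{10}\|\nabla u\|_{u^4\nu}^2\leq2^{10}K^2\ip{u^4,\nu}\leq2^{10}K^2\Lambda\big(\nu(\cZ),\ip{u^4,\nu}\big)\;.
\end{align*}
On the other edges $u(x')\leq2|\nabla u|$, so that $|\nabla(u^4)|^2\leq16\,u(x')^4|\nabla u|^4$ and
\begin{align*}
 \hat\nu\,|\nabla(u^4)|^2\leq16\,\Lambda\big(\nu(x)Q(x,x')|\nabla u|^4,\ u(x')^4\nu(x')Q(x',x)|\nabla u|^4\big)\;.
\end{align*}
By superadditivity and (i), they contribute at most $64h^2K^4\Lambda(\nu(\cZ),\ip{u^4,\nu})$.
\end{proof}

The next lemma turns a lower bound on $\W_\cZ$ into a function in $\F$. Its proof modulates a stationary flow by a slowly varying profile, an idea familiar from the homogenisation of discrete transport \cite{GKMP}.

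\begin{lemma}\label{lem:separate}
Let $A_0,A_1\subseteq\cZ$ and $R,a>0$. Suppose that
\begin{align*}
 \W_\cZ(\alpha,\beta)\geq e^{2h/a}(R+4a)\qquad\text{for all }\alpha\in\P(A_0),\ \beta\in\P(A_1)\;.
\end{align*}
Then there is $f\in\F$ with $f=0$ on $A_0$ and $f=R$ on $A_1$.
\end{lemma}

\begin{proof}
The sets are disjoint by the hypothesis. If no path in $\cZ$ joins them, a locally constant function will do. Otherwise, consider $\|\nabla f\|_\nu^2$ for $\nu\in\P(\cZ)$ and $f:\cZ\to[0,1]$ with $f=0$ on $A_0$ and $f=1$ on $A_1$. This is continuous, convex in $f$, and concave in $\nu$, so it has a saddle point. Its value is positive; call it $\varrho^{-2}$. Multiplying the optimal function by $\varrho$, we obtain $\nu\in\P(\cZ)$ and $f:\cZ\to[0,\varrho]$ with
\begin{align*}
 f\in\F\;,\qquad\|\nabla f\|_\nu=1\;,\qquad f|_{A_0}=0\;,\qquad f|_{A_1}=\varrho\;.
\end{align*}
By truncation, $f$ minimises $\|\nabla f\|_\nu$ among all functions with these boundary values. It suffices to show that $\varrho\geq R$, since then $Rf/\varrho$ is as required.

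Let $J=\varrho\,\hat\nu\,\nabla f$. Its divergence vanishes off $A_0\cup A_1$, is nonnegative on $A_0$, and is nonpositive on $A_1$. Since $-\ip{f,\nabla\cdot J}=\varrho$, we have $\nabla\cdot J=\alpha-\beta$ with $\alpha\in\P(A_0)$ and $\beta\in\P(A_1)$.

From now on we sum only over edges with $\hat\nu>0$. For these put
\begin{align*}
 \sigma(x,x')=\frac{\nu(x)}{\hat\nu(x,x')}\,\frac{\partial\hat\nu(x,x')}{\partial\nu(x)}\;,\qquad
 \bar f(x,x')=f(x)+\sigma(x,x')\nabla f(x,x')\;.
\end{align*}
We have $\sigma\geq0$, and $\sigma(x,x')+\sigma(x',x)=1$ by homogeneity. So $\bar f$ is symmetric and lies between $f(x)$ and $f(x')$. The measure $\nu$ maximises $\|\nabla f\|_\nu^2-\nu(\cZ)$ over $\R_+^\cZ$. Varying $\nu(x)$ by a factor therefore gives
\begin{align}\label{eq:EL}
 \sum_{x'}J(x,x')\big(\bar f(x,x')-f(x)\big)=\varrho\,\nu(x)\;,
\end{align}
and all terms in this sum are nonnegative.

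For $u\in[0,\varrho]$ define
\begin{align*}
 H_t(u)=\begin{cases}
 1-\frac12\big(1+\frac t{4a}\big)^2e^{-u/a}\;,&-4a\leq t\leq0\;,\\[2pt]
 \int_{-\infty}^{u-t}\frac1{2a}e^{-|s|/a}\dd s\;,&0\leq t\leq\varrho\;,\\[2pt]
 \frac12\big(1-\frac{t-\varrho}{4a}\big)^2e^{-(\varrho-u)/a}\;,&\varrho\leq t\leq\varrho+4a\;.
 \end{cases}
\end{align*}
At interior times, $\log H_t'$ is $\frac1a$-Lipschitz in $u$. Moreover,
\begin{align}\label{eq:profile}
 \int_{-4a}^{\varrho+4a}\frac{(\partial_tH_t(u))^2}{H_t'(u)}\dd t=1\;.
\end{align}
Indeed, the first and last intervals contribute $\frac12e^{-u/a}$ and $\frac12e^{-(\varrho-u)/a}$, and the middle one contributes $1$ minus their sum. The pair
\begin{align*}
 \mu_t=\beta+\nabla\cdot\big(J\,H_t(\bar f)\big)\;,\qquad V_t=-J\,\partial_tH_t(\bar f)
\end{align*}
solves the continuity equation and connects $\alpha$ to $\beta$. Using $|\nabla f|\leq2h$ and \eqref{eq:EL}, we find
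\begin{align*}
 \mu_t(x)&=\alpha(x)H_t(0)+\beta(x)\big(1-H_t(\varrho)\big)+\sum_{x'}J(x,x')\int_{f(x)}^{\bar f(x,x')}H_t'(u)\dd u\\
 &\geq e^{-2h/a}\varrho\,\nu(x)H_t'(f(x))\;.
\end{align*}
Thus $\mu_t\in\P(\cZ)$ and $\hat\mu_t\geq e^{-4h/a}\varrho\,\hat\nu\,H_t'(\bar f)$. By \eqref{eq:profile},
\begin{align*}
 \int_{-4a}^{\varrho+4a}\A(\mu_t,V_t)\dd t\leq e^{4h/a}\varrho\,\|\nabla f\|_\nu^2=e^{4h/a}\varrho\;.
\end{align*}
Rescaling time, we obtain $\W_\cZ^2(\alpha,\beta)\leq e^{4h/a}\varrho(\varrho+8a)\leq e^{4h/a}(\varrho+4a)^2$. Hence $\varrho\geq R$.
\end{proof}

\begin{theorem}[Locality in the absence of shortcuts]\label{thm:metric}
Let $\Lambda$ be the logarithmic mean. There is a constant $C_\Y$, depending only on $\Y$ and $Q|_{\Y\times\Y}$, with the following property. If a partial retraction $T$ and a number $h>0$ satisfy \eqref{eq:mesh} and
\begin{align*}
 \sE_T(y,y')\geq\sD(y,y')+C_\Y\,(h+h^{1/3})\qquad\text{for all distinct }y,y'\in\Y\;,
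\end{align*}
then every subsolution on $\Y$ extends to a subsolution on $\X$, and $\Y$ is local.
\end{theorem}

\begin{proof}
Put $a=h+h^{1/3}$ and $b=Ma$, where $M\geq2d_*|\Y|$ will be chosen at the end. In particular $2h\leq b/(2d_*)$. The constants $C,C_1$ below depend only on $\Y$ and its rates, and not on $M$. Let $\phi$ be a subsolution on $\Y$. We construct $\psi$ as in Lemma \ref{lem:glue}. All estimates hold for a.e.\ $t$, which we omit from the notation. Let $\bar\phi$ be the uniform average of $\phi$ over $\Y$, and let $\omega=\max\phi-\min\phi$. Testing \eqref{eq:HJ} with the uniform measure gives
\begin{align}\label{eq:osc}
 \omega^2\leq C|\dot{\bar\phi}|\;.
\end{align}

\emph{Step 1: Coordinates on $\cZ$.}
Since $h/a\leq\min\{1,a\}$, we have $e^{2h/a}\leq1+7\min\{1,a\}$. Hence
\begin{align*}
 e^{2h/a}(\sD+6b+4a)\leq\sD+C_\Y\,a\qquad\text{with }C_\Y=7\max\sD+8(6M+4)\;.
\end{align*}
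Let $I$ be the set of ordered pairs of distinct points of $\Y$. For $(y,y')\in I$, Lemma \ref{lem:separate} provides $f_{yy'}\in\F$ with
\begin{align*}
 f_{yy'}=-3b\ \text{ on }N_y\;,\qquad f_{yy'}=\sD(y,y')+3b\ \text{ on }N_{y'}\;.
\end{align*}
Let $F=(f_i)_{i\in I}:\cZ\to\R^I$, and let $r_y(x)$ be the $|\cdot|_\infty$-distance from $F(x)$ to $F(N_y)$. We define $r_y$ only if $N_y\neq\emptyset$. Then $|\nabla r_y|\leq\max_i|\nabla f_i|\leq2h$ on edges, and $r_y+r_{y'}\geq6b$ for $y\neq y'$. So the sets $\{r_y<2b\}$ are disjoint, and every edge of $\cZ$ is contained in one of them or in
\begin{align*}
 O=\{x\in\cZ:r_y(x)\geq b\text{ for all }y\}\;.
\end{align*}

\emph{Step 2: An approximate extension.}
Let $c_{yy'}:[0,\sD(y,y')]\to\P(\Y)$ be a unit speed $\W_\Y$-geodesic from $\delta_y$ to $\delta_{y'}$, extended to $\R$ by its endpoint values. Define
\begin{align*}
 G(s)=\min_{y\in\Y}\ \max_{y'\neq y}\ \ip{\phi,c_{yy'}(s_{yy'})}\qquad(s\in\R^I)\;.
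\end{align*}
Suppose that $s$ is within distance $3b$ of $F(N_o)$, where $o\in\Y$. Then $s_{oy}\leq0$ and $s_{yo}\geq\sD(y,o)$ for all $y\neq o$. So the maximum equals $\phi(o)$ for $y=o$, and it is at least $\phi(o)$ for $y\neq o$. Thus $G(s)=\phi(o)$.

Let $\tilde G$ be the convolution of $G$ in $s$ with a fixed smooth probability density on $[-1,1]^I$, rescaled to $[-b,b]^I$. Set $g=\tilde G\circ F$. Then $g=\phi(y)$ on $\{r_y<2b\}$, so $g$ varies only along edges contained in $O$. By Lemma \ref{lem:minmax} and Jensen's inequality, $g$ is Lipschitz and non-increasing in $t$, and
\begin{align*}
 \Big(\sum_i|\partial_i\tilde G(F(x))|\Big)^2\leq2|\dot g(x)|\;,\qquad
 |\partial_i\tilde G|\leq C\omega\;,\qquad|\partial_i\partial_j\tilde G|\leq C\omega/b\;.
\end{align*}
Let $p_i(x)=|\partial_i\tilde G(F(x))|+C\omega h/b$, with $C$ so large that $p_i(x)$ bounds $|\partial_i\tilde G|$ within distance $2h$ of $F(x)$. Put $q_i=p_i\sum_jp_j$. The mean value theorem and the Cauchy--Schwarz inequality give, for $x\sim x'$,
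\begin{align*}
 |\nabla g(x,x')|^2\leq\sum_i\min\{q_i(x),q_i(x')\}\,|\nabla f_i(x,x')|^2\;.
\end{align*}
Moreover $\sum_iq_i=(\sum_ip_i)^2\leq2|\dot g|+C\omega^2h/b$, because $h\leq b$. Using \eqref{eq:weights}, $f_i\in\F$, and \eqref{eq:osc}, we obtain for $\nu\in\R_+^\cZ$
\begin{align}\label{eq:g}
 \|\nabla g\|_\nu^2\leq\sum_i\|\nabla f_i\|^2_{q_i\one_O\nu}\leq2\ip{|\dot g|,\nu}+C\frac hb\,|\dot{\bar\phi}|\,\nu(O)\;.
\end{align}

\emph{Step 3: A correction term.}
To absorb the last term we need a function that has the boundary values \eqref{eq:boundary} and equals $\bar\phi$ on $O$. For $1\leq j\leq d_*$ let
\begin{align*}
 u_{y,j}=\min\big\{1,\ (2d_*r_y/b-2j+1)_+\big\}\;.
\end{align*}
Then $u_{y,j}/K\in\F$ for $K=2d_*|\Y|/b\leq1/h$. On $\{r_y<2b\}$ define
\begin{align*}
 \zeta=\phi(y)+\frac1{|\Y|}\sum_{v\in\Y\setminus\{y\}}u_{y,\sd(y,v)}^4\,\big(\phi(v)-\phi(y)\big)\;,
\end{align*}
and put $\zeta=\bar\phi$ elsewhere. Each $\zeta(x)$ is a convex combination of the values of $\phi$, with weights independent of $t$. We have $\zeta=\phi(y)$ on $N_y$ and $\zeta=\bar\phi$ on $O$.

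If $\zeta$ varies along an edge, then so does some $u_{y,j}$. As $|\nabla r_y|\leq b/(2d_*)$, the edge is then contained in
\begin{align*}
 \cZ_{y,j}=\big\{2j-2\leq2d_*r_y/b\leq2j+1\big\}\subseteq\{r_y<2b\}\;.
\end{align*}
Fix $y$ and $j$, and write $u=u_{y,j}$. On $\cZ_{y,j}$ we have $u_{y,i}=1$ for $i<j$ and $u_{y,i}=0$ for $i>j$. Among the edges $(v,v')$ of $\Y$ with $\sd(y,v)<j$, choose one that maximises $|\nabla\phi|$. Then, on $\cZ_{y,j}$,
\begin{align*}
 |\nabla\zeta|\leq d_*|\nabla\phi(v,v')|\,|\nabla(u^4)|\;,\qquad
 |\Y|\,|\dot\zeta|\geq\max\big\{|\dot\phi(v)|,\ u^4|\dot\phi(v')|\big\}\;.
\end{align*}
Let $\nu'$ be the restriction of $\nu$ to $\cZ_{y,j}$. By Lemma \ref{lem:cutoff}(ii) and \eqref{eq:edge}, the edges in $\cZ_{y,j}$ contribute to $\|\nabla\zeta\|_\nu^2$ at most
\begin{align*}
 \frac C{b^2}|\nabla\phi(v,v')|^2\Lambda\big(\nu'(\cZ),\ip{u^4,\nu'}\big)
 \leq\frac C{b^2}\big\langle|\dot\phi(v)|+u^4|\dot\phi(v')|,\nu'\big\rangle
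 \leq\frac C{b^2}\ip{|\dot\zeta|,\nu}\;.
\end{align*}
Summing over $y$ and $j$, and recalling \eqref{eq:g}, we find $C_1$ such that
\begin{align*}
 \|\nabla\zeta\|_\nu^2\leq\frac{C_1}{b^2}\ip{|\dot\zeta|,\nu}\;,\qquad
 \|\nabla g\|_\nu^2\leq2\ip{|\dot g|,\nu}+\frac{C_1h}b\ip{|\dot\zeta|,\nu}\;.
\end{align*}

\emph{Step 4: Conclusion.}
Let $\theta=C_1h/b$. Since $h/b\leq M^{-1}$ and $h/b^3\leq M^{-3}$, we can fix $M$, depending only on $\Y$ and its rates, so that $\theta\leq1$ and $C_1\theta\leq b^2$. The function $\psi=(1-\theta)g+\theta\zeta$ is non-increasing in $t$ and satisfies \eqref{eq:boundary}. On each edge at most one of $g$ and $\zeta$ varies. Therefore
\begin{align*}
 \|\nabla\psi\|_\nu^2&=(1-\theta)^2\|\nabla g\|_\nu^2+\theta^2\|\nabla\zeta\|_\nu^2\\
 &\leq2(1-\theta)\ip{|\dot g|,\nu}+2\theta\ip{|\dot\zeta|,\nu}=2\ip{|\dot\psi|,\nu}\;.
\end{align*}
So $\psi$ is a subsolution on $\cZ$, and Lemma \ref{lem:glue} applies.
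\end{proof}

\section{Locality for detours with many edges}\label{sec:combinatorial}

We return to an arbitrary admissible mean and prove a criterion whose constants do not depend on $\Y$. Multiplying $Q$ by a constant does not affect locality. So we may assume that
\begin{align}\label{eq:normalise}
 Q(y,y')\geq1\ \text{ for all }y\sim y'\text{ in }\Y\;,\qquad
 \sum_{x'\in\X}Q(x,x')\leq\Delta\ \text{ for all }x\in\X\;.
\end{align}
For a simple random walk, $\Delta$ is a bound on the degrees. Put
\begin{align*}
 w=\int_0^1\frac{\mathrm ds}{\sqrt{\Lambda(s,1-s)}}\in[\sqrt2,2\sqrt2]\;.
\end{align*}
The segment from $\delta_y$ to $\delta_{y'}$ has length at most $w$ if $y\sim y'$, so $\sD\leq w\sd$.

\begin{theorem}[Locality for long detours]\label{thm:combinatorial}
There is an absolute constant $C$ with the following property. Assume \eqref{eq:normalise}, and let $T$ be a partial retraction. Suppose that every pair of distinct points $y,y'\in\Y$ satisfies at least one of the inequalities
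\begin{align}
 \sn_T(y,y')&\geq\big(w\sqrt{\Delta/2}+C\Delta^{1/3}\big)\,\sd(y,y')\;,\label{eq:alt1}\\
 \sn_T(y,y')&\geq\sqrt{\Delta/2}\ \sD(y,y')+C\Delta^{1/3}d_*\;.\label{eq:alt2}
\end{align}
Then every subsolution on $\Y$ extends to a subsolution on $\X$, and $\Y$ is local.
\end{theorem}

\begin{proof}
We prove the result with $C=10$ when $\Delta$ is at least an absolute constant $\Delta_0$. This suffices: either inequality implies $\sn_T\geq C\sd$, and for large $C$ this implies \eqref{eq:alt1} with $(\Delta,C)$ replaced by $(\Delta_0,10)$. Thus we may assume that $\eps=\Delta^{-1/6}$ is small. Put
\begin{align*}
 \ell=e^{-2\eps}\sqrt{2/\Delta}\in[\eps^3,\sqrt2\eps^3]\;,\qquad
 \kappa=2\ell/\eps\in[2\eps^2,3\eps^2]\;,\qquad
 \lambda=\min\{w\sd,\ \sD+2\eps d_*\}\;.
\end{align*}
The sets $N_y$ are disjoint, and we write $Tz=y$ for $z\in N_y$. The components of $\cZ$ can be treated separately, and each of them meets $N$. So we assume that $\cZ$ is connected and $N\neq\emptyset$. Since $\ell\sqrt{\Delta/2}\geq1-2\eps$, $\ell\Delta^{1/3}\geq\eps$, and $w\leq3$, the hypothesis gives
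\begin{align}\label{eq:hyp}
 \ell\,\sd_\cZ(z,z')\geq\lambda(Tz,Tz')+2\eps\;,\qquad
 \kappa\,\sd_\cZ(z,z')\geq3\,\sd(Tz,Tz')
\end{align}
for $z,z'\in N$ with $Tz\neq Tz'$. For $x\in\cZ$ let $r(x)=\sd_\cZ(x,N)$, choose a nearest point $z_x\in N$, and put $o_x=Tz_x$.

Let $\phi$ be a subsolution on $\Y$. We construct $\psi$, Lipschitz and non-increasing in $t$, that satisfies \eqref{eq:boundary} and, for a.e.\ $t$,
\begin{align}\label{eq:target}
 \tfrac\Delta2\,\Lambda(a,a')\,|\nabla\psi(x,x')|^2\leq a|\dot\psi(x)|+a'|\dot\psi(x')|
\end{align}
for all edges $\{x,x'\}$ of $\cZ$ and all $a,a'\geq0$. Taking $a=\nu(x)Q(x,x')$ and $a'=\nu(x')Q(x',x)$ and summing over the edges shows that $\psi$ is a subsolution. Lemma \ref{lem:glue} then completes the proof.

\emph{Step 1: Curves with slowly growing support.}
For $y,y'\in\Y$ write $\lambda=\lambda(y,y')$. There is a $1$-Lipschitz curve $c_{yy'}:\R\to\P(\Y)$, equal to $\delta_y$ on $(-\infty,0]$ and to $\delta_{y'}$ on $[\lambda,\infty)$, such that for all $s\geq0$
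\begin{align}\label{eq:support}
 \supp c_{yy'}(s)\subseteq B(y,\lceil s/\eps\rceil)\;,\qquad
 \supp c_{yy'}(\lambda-s)\subseteq B(y',\lceil s/\eps\rceil)\;.
\end{align}
If $\lambda=w\sd(y,y')$, follow a shortest path in $\Y$, spending time $w$ on each edge. Otherwise wait at $\delta_y$ for a time $\eps d_*$, follow a unit speed geodesic, and wait at $\delta_{y'}$ for a time $\eps d_*$.

\emph{Step 2: The min--max function.}
For $x\in\cZ$ and $k\in\R$ define
\begin{align*}
 G_t(x,k)=\min_{z\in N}\ \max\big\{\ip{\phi_t,c_{Tz,y'}(s)}:y'\in\Y,\ s\leq\ell\,\sd_\cZ(x,z)+k-\eps\big\}\;.
\end{align*}
We again omit $t$. This function is non-decreasing in $k$, and Lemma \ref{lem:minmax} applies to it for each fixed $x$. Thus
\begin{align}\label{eq:G}
 (\partial_kG)^2\leq2|\partial_tG|\ \text{ a.e.}\;,\qquad
 G(x,k-\ell)\leq G(x',k)\leq G(x,k+\ell)\ \text{ if }x\sim x'\;.
\end{align}
Let $K(x)=\eps+\ell r(x)$ and $B_x=B(o_x,\lceil\kappa r(x)\rceil)$. We claim that
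\begin{align}\label{eq:range}
 \min_{B_x}\phi\leq G(x,k)\leq\max_{B_x}\phi\qquad\text{if }|k|\leq K(x)\;.
\end{align}
For the upper bound take $z=z_x$. Then $s\leq2\ell r(x)=\eps\kappa r(x)$, and \eqref{eq:support} applies. For the lower bound let $z\in N$. If $Tz=o_x$, the maximum is at least $\phi(o_x)$. Otherwise, by \eqref{eq:hyp},
\begin{align*}
 \ell\,\sd_\cZ(x,z)+k-\eps\geq\ell\,\sd_\cZ(z_x,z)-2\ell r(x)-2\eps\geq\lambda(Tz,o_x)-2\ell r(x)\;.
\end{align*}
We may therefore take $y'=o_x$ and $s=\lambda(Tz,o_x)-2\ell r(x)$. By \eqref{eq:support} this gives a measure supported in $B_x$, and \eqref{eq:range} follows.

\emph{Step 3: Sets for averaging.}
For $x\in\cZ$ and $y\in\Y$ let
\begin{align*}
 \chi(x,y)=\min_{z\in N}\big\{\kappa\,\sd_\cZ(x,z)+\sd(Tz,y)\big\}-2\kappa r(x)\;,\qquad
 S_x=\{y\in\Y:\chi(x,y)<1\}\;.
\end{align*}
We claim:
\begin{enumerate}
\item[(a)] $B_x\subseteq S_x$, and $\sd(o_x,y)<2\kappa r(x)+1$ for $y\in S_x$. In particular, $S_x=\{Tx\}$ for $x\in N$.
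\item[(b)] If $x\sim x'$, then $S_x\cup S_{x'}$ is connected by edges of $\Y$ having one endpoint in $S_x$ and the other in $S_{x'}$.
\end{enumerate}
Write $r=r(x)$ and $o=o_x$. The choice $z=z_x$ gives $\chi(x,y)\leq\sd(o,y)-\kappa r$. Hence $B_x\subseteq S_x$, and $\chi(x,\cdot)\leq0$ on $B(o,\kappa r)$. Now let $y\in S_x$, and let $z$ attain the minimum. Comparing with $z_x$ gives $\kappa\,\sd_\cZ(x,z)\leq\kappa r+\sd(o,Tz)$. By \eqref{eq:hyp},
\begin{align*}
 3\,\sd(o,Tz)\leq\kappa\big(r+\sd_\cZ(x,z)\big)\leq2\kappa r+\sd(o,Tz)\;,
\end{align*}
so $\sd(o,Tz)\leq\kappa r$. Also $\sd(Tz,y)<\kappa r+1$, because $\chi(x,y)<1$ and $\sd_\cZ(x,z)\geq r$. This proves (a).

For (b), follow a shortest path from $y$ to $Tz$ and then one from $Tz$ to $o$. Every vertex after the first has $\chi(x,\cdot)\leq0$. Since $|\chi(x,\cdot)-\chi(x',\cdot)|\leq3\kappa<1$, these vertices lie in $S_x\cap S_{x'}$, and so does $o$. Thus every point of $S_x$ is joined to $o$ by edges of the required kind. Likewise every point of $S_{x'}$, including $o$, is joined to $o_{x'}$.

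\emph{Step 4: The extension.}
Let $\rho(k)=\frac1{2\eps^2}e^{-|k|/\eps^2}$, and let $\eta(x)=e^{-K(x)/\eps^2}$ be the mass of $\rho$ outside $[-K(x),K(x)]$. Define
\begin{align*}
 \psi(x)=\int_{-K(x)}^{K(x)}G(x,k)\rho(k)\dd k+\frac{\eta(x)}{|S_x|}\sum_{y\in S_x}\phi(y)\;.
\end{align*}
By \eqref{eq:range} and (a), $\psi$ satisfies \eqref{eq:boundary}. It is Lipschitz and non-increasing in $t$, and $|\dot\psi|=P+P'$, where
\begin{align*}
 P(x)=\int_{-K(x)}^{K(x)}|\partial_tG(x,k)|\rho(k)\dd k\;,\qquad
 P'(x)=\frac{\eta(x)}{|S_x|}\sum_{y\in S_x}|\dot\phi(y)|\;.
\end{align*}

Fix an edge $\{x,x'\}$ of $\cZ$. Let $\omega$ be the oscillation of $\phi$ on $S_x\cup S_{x'}$, and put $\gamma=e^{\ell/\eps^2}\leq e^{\sqrt2\eps}$. The interval $I=[-K(x)+\ell,K(x)-\ell]$ is contained in $[-K(x'),K(x')]$, and $\rho$ has mass $\gamma\eta(x)$ outside $I$. By \eqref{eq:range} and (a), all values averaged in $\psi(x)$ and $\psi(x')$ lie in a common interval of length $\omega$. Hence
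\begin{align*}
 |\nabla\psi(x,x')|\leq\Big|\int_I\big(G(x',k)-G(x,k)\big)\rho(k)\dd k\Big|+\gamma\eta(x)\omega\;.
\end{align*}
We have $\rho(k)\leq\gamma\rho(k')$ for $|k-k'|\leq\ell$. So \eqref{eq:G}, Fubini's theorem, and the Cauchy--Schwarz inequality bound the first term by
\begin{align*}
 \gamma\ell\int_{-K(x)}^{K(x)}\partial_kG(x,k)\rho(k)\dd k\leq\gamma\ell\sqrt{2P(x)}\;.
\end{align*}
The same holds with $x$ and $x'$ interchanged. Let $P_*$ and $\eta_*$ be the minima of $P$ and $\eta$ over $\{x,x'\}$. Both values of $\eta$ are at most $\gamma\eta_*$, and $\gamma^2(1+\eps)\leq e^{4\eps}$. For small $\eps$ we obtain
\begin{align}\label{eq:two-terms}
 |\nabla\psi(x,x')|^2\leq2(1+\eps)\gamma^2\ell^2P_*+(1+\eps^{-1})\gamma^4\eta_*^2\omega^2
 \leq\frac4\Delta P_*+\frac2\eps\eta_*^2\omega^2\;.
\end{align}

Multiply \eqref{eq:two-terms} by $\frac\Delta2\Lambda(a,a')$. The first term becomes $2\Lambda(a,a')P_*\leq aP(x)+a'P(x')$. For the second we may assume $\omega>0$. Let $m=|S_x\cup S_{x'}|$. By (b) there are $y\in S_x$ and $y'\in S_{x'}$ with $y\sim y'$ and $\omega\leq m|\nabla\phi(y,y')|$. Using \eqref{eq:edge} with $q=1$, we find
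\begin{align*}
 \eps^{-7}\eta_*^2\Lambda(a,a')\omega^2
 &\leq2\eps^{-7}\eta_*^2m^2\big(a|\dot\phi(y)|+a'|\dot\phi(y')|\big)\\
 &\leq2\eps^{-7}\eta_*m^3\big(aP'(x)+a'P'(x')\big)\;.
\end{align*}
Let $r=\max\{r(x),r(x')\}$. By \eqref{eq:normalise} the degrees in $\Y$ are at most $\Delta$, so (a) gives $m\leq2(2\Delta)^{2\kappa r+1}$. Moreover $\eta_*\leq e^{-1/\eps-\eps r}$. Consequently
\begin{align*}
 2\eps^{-7}\eta_*m^3\leq128\,\eps^{-25}e^{-1/\eps}\cdot\Big((2\eps^{-6})^{18\eps^2}e^{-\eps}\Big)^r\;.
\end{align*}
If $\eps$ is below an absolute constant, this is at most $1$ for all $r\geq0$. This proves \eqref{eq:target}.
\end{proof}

\begin{example}[Expanders]
Consider the simple random walk on a graph with degrees at most $\Delta$, and put $L=w\sqrt{\Delta/2}+C\Delta^{1/3}$. Let $\Y$ be an induced subtree. If $\sn(y,y')$ is finite, there is a cycle of length $\sn(y,y')+2+\sd(y,y')$. So \eqref{eq:alt1} holds, and $\Y$ is local, whenever the girth is at least $(L+3)d_*$.

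By \cite{LPS88} there are arbitrarily large $14$-regular graphs with girth of order $\log|\X|$ and second adjacency eigenvalue at most $2\sqrt{13}$. In these graphs all subtrees of diameter at most $c\log|\X|$ are local, for an absolute $c>0$. None of them with at least two points is a retract. Indeed, removing an edge splits the tree into two parts. Their preimages under a retraction would partition $\X$ into two sets, and by (R2) the edges between these sets would form a matching. But the eigenvalue bound shows that at least $(7-\sqrt{13})|A|>|A|$ edges leave any nonempty set $A$ with $|A|\leq|\X|/2$.
\end{example}

\section{Obstructions to locality}\label{sec:necessary}

In this section $\Lambda$ is the logarithmic mean, $\Y$ is a nonempty local set, and $\cZ=\X\setminus\Y$. Since $\Lambda(a,0)=0$, a curve of finite action supported in $\Y$ uses only edges of $\Y$. Hence $\Y$ is connected and $\W_\X=\W_\Y$ on $\P(\Y)$.

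We will perturb solutions of the geodesic equations on $\Y$ (see \cite{Ma11}):
\begin{align}\label{eq:geodesic}
 \dot\mu+\nabla\cdot(\hat\mu\nabla\phi)=0\;,\qquad
 \dot\phi(y)=-\frac12\,\frac{\partial}{\partial\mu(y)}\|\nabla\phi\|_\mu^2\;.
\end{align}
For any $\phi_0\in\R^\Y$ and any strictly positive $\mu_0\in\P(\Y)$, there is a smooth solution with $\mu_t>0$ on some interval $[0,t_0]$. The next lemma says that one cannot gain by borrowing mass from $\Y$ at the price $\phi$, moving it through $\cZ$, and returning it.

\begin{lemma}\label{lem:variation}
Let $(\mu,\phi)$ be such a solution. Let $\nu:[0,t_0]\to\R_+^\cZ$ be Lipschitz with $\nu_0=\nu_{t_0}=0$. Let $V$ be a bounded flux on the edges of $\cZ$, and let $J$ be a bounded flux on the edges $(y,z)\in\Y\times\cZ$, such that
\begin{align*}
 \dot\nu_t+\nabla\cdot V_t=\sum_{y\in\Y}J_t(y,\cdot)\;,\qquad
 \sum_{y,z}\int_0^{t_0}\frac{J_t(y,z)^2}{\Lambda(1,\nu_t(z))}\dd t<\infty\;.
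\end{align*}
Then
\begin{align}\label{eq:variation}
 \int_0^{t_0}\Big(\tfrac12\A(\nu_t,V_t)+\sum_{y,z}\phi_t(y)J_t(y,z)\Big)\dd t\geq0\;.
\end{align}
\end{lemma}

\begin{proof}
The map $\mu\mapsto\|\nabla\phi\|_\mu^2$ is concave and $1$-homogeneous. So $\phi$ satisfies \eqref{eq:HJ} on $\Y$, with equality at $\mu_t$, and $\frac{\mathrm d}{\mathrm dt}\ip{\phi,\mu}=\frac12\A(\mu,\hat\mu\nabla\phi)$. By \eqref{eq:two-time}, $(\mu,\hat\mu\nabla\phi)$ has the least action among curves in $\P(\Y)$ with its endpoints. By locality the same is true in $\P(\X)$.

Fix $y_0\in\Y$ and let $\sigma_t=-\nu_t(\cZ)\delta_{y_0}$. The function $\dot\sigma_t+\sum_zJ_t(\cdot,z)$ has sum zero on the connected set $\Y$. Hence it equals $-\nabla\cdot R_t$ for a bounded flux $R$ on $\Y$. For small $\theta>0$ consider the measure that equals $\mu+\theta\sigma$ on $\Y$ and $\theta\nu$ on $\cZ$. Equip it with the flux $\hat\mu\nabla\phi+\theta R$ within $\Y$, $\theta V$ within $\cZ$, and $\theta J$ from $\Y$ to $\cZ$. This is a competitor with the same endpoints as $\mu$.

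The action on an edge $(y,z)$ is at most a constant times
\begin{align*}
 \theta\int_0^{t_0}\frac{J_t(y,z)^2}{\Lambda(1/\theta,\nu_t(z))}\dd t\;,
\end{align*}
which is $o(\theta)$ by dominated convergence. The action within $\cZ$ is $\theta\int\A(\nu,V)\dd t$. The derivative at $\theta=0$ of half the action within $\Y$ is
\begin{align*}
 \int_0^{t_0}\big(\ip{\dot\phi,\sigma}-\ip{\phi,\nabla\cdot R}\big)\dd t
 =-\int_0^{t_0}\ip{\phi,\dot\sigma+\nabla\cdot R}\dd t
 =\int_0^{t_0}\sum_{y,z}\phi(y)J(y,z)\dd t\;.
\end{align*}
Minimality now gives \eqref{eq:variation}.
\end{proof}

\begin{theorem}[Necessary conditions]\label{thm:necessary}
Let $\Lambda$ be the logarithmic mean, and let $\Y$ be local. Then $\Y$ is connected, and:
\begin{enumerate}
\item[(i)] $\sE(y,y')\geq\sD(y,y')$ for all distinct $y,y'\in\Y$;
\item[(ii)] $\sn(y,y')\geq\sd(y,y')$ for all distinct $y,y'\in\Y$;
\item[(iii)] there is a partial retraction onto $\Y$ whose domain contains all neighbours of $\Y$.
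\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\alpha\in\P(N_y)$ and $\beta\in\P(N_{y'})$, and suppose that $\W_\cZ(\alpha,\beta)<E<\infty$. Let $\mu$ be a geodesic in $\P(\Y)$ from $\delta_y$ to $\delta_{y'}$. For small $\tau>0$ we have $\mu_t(y)\geq\frac12$ on $[0,\tau]$ and $\mu_t(y')\geq\frac12$ on $[1-\tau,1]$. Let $\nu$ interpolate linearly from $\delta_y$ to $\alpha$ on $[0,\tau]$ and from $\beta$ to $\delta_{y'}$ on $[1-\tau,1]$, using only edges between $\Y$ and $\cZ$. In between, let it join $\alpha$ to $\beta$ within $\cZ$ with action at most $E^2/(1-2\tau)$.

Consider $(1-\theta)\mu+\theta\nu$ with the corresponding flux. Whenever an edge between $\Y$ and $\cZ$ is used, the mass at its endpoint in $\Y$ is bounded below, so these edges cost $O(\theta^2\log\frac1\theta)$ as $\theta\to0$. By homogeneity and monotonicity of $\Lambda$,
\begin{align*}
 \sD(y,y')^2=\W_\X^2(\delta_y,\delta_{y'})\leq(1-\theta)\sD(y,y')^2+\theta\frac{E^2}{1-2\tau}+o(\theta)\;.
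\end{align*}
Letting $\theta\to0$ and then $\tau\to0$ gives $\sD(y,y')\leq E$.

(ii) Let $z_0,\dots,z_n$ be a shortest path in $\cZ$ from $N_y$ to $N_{y'}$, and suppose that $\sd(y,y')\geq n+1$. Solve \eqref{eq:geodesic} with $\mu_0$ uniform and $\phi_0=\one_{\{y'\}}$. We have $|\dot\phi(v)|\leq C\max_{v'\sim v}|\nabla\phi(v,v')|^2$. By induction on $j$, it follows that $\phi_t(v)=O(t^{2^j-1})$ whenever $\sd(v,y')\geq j$. In particular,
\begin{align}\label{eq:flat}
 \phi_t(y)=O\big(t^{2^{n+1}-1}\big)\;,\qquad\phi_t(y')=1+O(t)\;.
\end{align}

For small $\tau>0$ let $m_j=\tau^{-\frac32(2^{n-j}-1)}$, so that $m_n=1$ and $m_j^2/m_{j-1}=\tau^{3/2}$. Write $z_{-1}=y$. We define $(\nu,V,J)$ by $2n+2$ consecutive moves, each made at a constant rate during a time $\tau$. For $j=0,\dots,n$, move the mass $m_j$ from $z_{j-1}$ to $z_j$. Then move the unit mass at $z_n$ to $y'$. Finally, for $j=n-1,\dots,0$, move the mass $m_j-1$ from $z_j$ to $z_{j-1}$. At the end $\cZ$ is empty again. Since $\int_0^1\mathrm du/\Lambda(1,u)<\infty$, Lemma \ref{lem:variation} applies with $t_0=(2n+2)\tau$.

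During a move between $z_{j-1}$ and $z_j$ with $j\geq1$, the mass at $z_{j-1}$ is at least $m_{j-1}/2$. The mass at $z_j$ varies linearly between $0$ and a value that is at least $1$. The action of this move is therefore at most
\begin{align*}
 C\frac{m_j^2}\tau\int_0^1\frac{\mathrm du}{\Lambda(m_{j-1}/2,u)}\leq C\,\frac{m_j^2\log m_{j-1}}{\tau\,m_{j-1}}=O\big(\tau^{1/2}\log\tfrac1\tau\big)\;.
\end{align*}
By \eqref{eq:flat}, the exchanges with $y$ contribute $O(m_0\tau^{2^{n+1}-1})=o(1)$ to \eqref{eq:variation}, and the delivery to $y'$ contributes $-1+o(1)$. So the left-hand side of \eqref{eq:variation} tends to $-1$, a contradiction.

(iii) By (ii) the sets $N_y$ are disjoint. Define $T:\Y\cup N\to\Y$ by $T=y$ on $\{y\}\cup N_y$. Then (R1) holds, and so does (R2) for $x\in\Y$. We first show that
\begin{align}\label{eq:gradient}
 \|\nabla(f\circ T)\|_\xi\leq\|\nabla f\|_{T_\#\xi}\qquad\text{for all }f\in\R^\Y,\ \xi\in\R_+^N\;.
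\end{align}
Let $\delta>0$. Solve \eqref{eq:geodesic} with $\phi_0=f$ and with $\mu_0$ proportional to $T_\#\xi+\delta\one_\Y$, and put $\psi=\phi\circ T$ on $N$. Apply Lemma \ref{lem:variation} with
\begin{align*}
 \nu_t=\min\{t,t_0-t\}\,\xi\;,\qquad V_t=\hat\nu_t\nabla\psi_t\;,\qquad J_t(Tz,z)=(\dot\nu_t+\nabla\cdot V_t)(z)\;.
\end{align*}
These fluxes vanish on all edges at points $z\in\cZ$ outside the support of $\xi$, so the hypotheses of the lemma hold. After an integration by parts, \eqref{eq:variation} reads
\begin{align*}
 \int_0^{t_0}\min\{t,t_0-t\}\Big(\ip{|\dot\phi_t|,T_\#\xi}-\tfrac12\|\nabla\psi_t\|_\xi^2\Big)\dd t\geq0\;.
\end{align*}
Letting $t_0\to0$ and using homogeneity, we get
\begin{align*}
 \tfrac12\|\nabla(f\circ T)\|_\xi^2\leq\ip{|\dot\phi_0|,T_\#\xi+\delta\one_\Y}=\tfrac12\|\nabla f\|^2_{T_\#\xi+\delta\one_\Y}\;.
\end{align*}
As $\delta\to0$ this gives \eqref{eq:gradient}.

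Now let $z\in N_y$, and let $y'\neq y$ with $N_{y'}\neq\emptyset$. For $f=\one_{\{y\}}$ and $\xi=\delta_z+s\one_{N_{y'}}$, inequality \eqref{eq:gradient} becomes
\begin{align*}
 \sum_{z'\in N_{y'}}\Lambda\big(Q(z,z'),sQ(z',z)\big)\leq\Lambda\big(Q(y,y'),s|N_{y'}|Q(y',y)\big)\;.
\end{align*}
For $a,a'>0$ we have $\Lambda(a,sa')\log\frac1s\to a$ as $s\to0$. Hence $\sum_{z'\in N_{y'}}Q(z,z')\leq Q(y,y')$. Since $Q(z,y')=0$, this is (R2).
\end{proof}

\begin{remark}\label{rem:margin}
The margin in Theorem \ref{thm:metric} cannot be omitted, and it has the correct order for large $h$. Let $\Y$ consist of three consecutive points of a $5$-cycle. Give the edge in the complement the rates $h^{-2}$, and all other edges the rates $1$. Then $\sE\geq wh$ for all pairs, but by (ii) the set $\Y$ is not local for any $h$.
\end{remark}

Call a set of vertices of a graph \emph{convex} if it contains all shortest paths between its points. By (ii), local sets are convex for any choice of the rates. In the presence of reflection symmetries the converse holds.

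\begin{corollary}\label{cor:coxeter}
Let $\Lambda$ be the logarithmic mean, and consider the simple random walk on a finite convex subset $\X$ of the Cayley graph $\Gamma$ of a Coxeter system. For a nonempty set $\Y\subseteq\X$ the following are equivalent: $\Y$ is local; $\Y$ is convex; $\Y$ is a retract.
\end{corollary}

\begin{proof}
Retracts are local and local sets are convex, so let $\Y$ be convex. We use the following facts about Tits' foldings \cite[Chapter 3]{AB08}. Every convex set in $\Gamma$ is an intersection of half-spaces. For each half-space $H$ there is a map $\varphi_H:\Gamma\to H$ that fixes $H$, moves each point outside $H$ strictly closer to every point of $H$, and satisfies
\begin{align}\label{eq:fold}
 \varphi_H(xs)\in\{\varphi_H(x),\varphi_H(x)s\}\qquad\text{for all }x\in\Gamma\text{ and all generators }s\;.
\end{align}
Start with the inclusion $T:\X\to\Gamma$. As long as $T(\X)\not\subseteq\Y$, choose a half-space $H$ that contains $\Y$ but not $T(\X)$, and replace $T$ by $\varphi_H\circ T$. This decreases the sum of the distances from the points $T(x)$ to a fixed point of $\Y$, so the procedure stops. The final map satisfies (R1), and it inherits \eqref{eq:fold}. Hence, if $T(x)=y\neq y'$, at most one neighbour of $x$ is mapped to $y'$, and none unless $y\sim y'$. This is (R2).
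\end{proof}

In particular, the local subsets of a box in $\Z^d$ are exactly the boxes, and those of a convex piece of the honeycomb lattice are exactly its convex subsets. On a cycle with $n$ points, (ii) shows that an arc with $k<n$ points can be local only if $2k\leq n$. In that case it is a retract by \cite[Section 4]{EMW19}.

\section{Nonlocality below the threshold}\label{sec:sharp}

We finally show that the leading term of \eqref{eq:alt2} is optimal for every mean, every $\Y$, and every pair of points. Taking for $\Y$ a single edge with unit rates, the same follows for the constant $w$ in \eqref{eq:alt1}.

Let $\omega_n$ be the transport distance between the Dirac measures at the ends of the path $\{0,\dots,n\}$ with unit rates. We estimate it by binomial interpolation, a standard device on graphs; see, e.g., \cite{Hil14}.

\begin{lemma}\label{lem:path}
We have $\omega_n\leq n+o(n)$ as $n\to\infty$.
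\end{lemma}

\begin{proof}
The binomial laws $\mu_s=\mathrm{Bin}(n,s)$ solve the continuity equation with flux $V_s(k,k+1)=n\,\mathbb P(\xi=k)$, where $\xi$ has law $\mathrm{Bin}(n-1,s)$. Since $\Lambda\geq\min$,
\begin{align*}
 \A(\mu_s,V_s)\leq n^2\,\mathbb E\max\Big\{\frac{n-\xi}{n(1-s)},\frac{\xi+1}{ns}\Big\}\;.
\end{align*}
The maximum is at most $1/(s(1-s))$ and tends to $1$ in probability for $0<s<1$. By dominated convergence, $\int_0^1\sqrt{\A(\mu_s,V_s)}\dd s\leq n+o(n)$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\Lambda$ be an admissible mean, and let $(\Y,Q,\pi)$ be a Markov triple whose positive rates are at least $1$. Let $y\neq y'$ in $\Y$ and $0<\theta<1$. For all sufficiently large $\Delta$ there is a Markov triple on a set $\X\supseteq\Y$, extending the given rates and satisfying \eqref{eq:normalise}, such that
\begin{align*}
 \sn(y,y')\geq\theta\sqrt{\Delta/2}\ \sD(y,y')\;,
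\end{align*}
$\sn=\infty$ for all other unordered pairs, and $\Y$ is not local.
\end{proposition}

\begin{proof}
Let $n=\lceil\theta\sqrt{\Delta/2}\,\sD(y,y')\rceil$, and add a path $y,z_0,\dots,z_n,y'$ with new points $z_j$. Let all new rates be $\Delta/2$, except for $Q(z_0,y)=\pi(y)\Delta/2$ and $Q(z_n,y')=\pi(y')\Delta/2$. These rates are reversible for the measure that equals $\pi$ on $\Y$ and $1$ at each $z_j$, and \eqref{eq:normalise} holds for large $\Delta$. The two end edges can be crossed with length $O(\Delta^{-1/2})$. By Lemma \ref{lem:path},
\begin{align*}
 \W_\X(\delta_y,\delta_{y'})\leq\sqrt{2/\Delta}\ \omega_n+o(1)\leq\theta\,\sD(y,y')+o(1)\;.
\end{align*}
A curve of finite action supported in $\Y$ has no flux between the points $z_j$. By the continuity equation at $z_0$ and $z_n$, it has none on the end edges either. If it joins $\delta_y$ to $\delta_{y'}$, its action is thus at least $\sD(y,y')^2$, so for large $\Delta$ it is not a geodesic.
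\end{proof}

For the logarithmic mean the threshold is already attained by simple random walks.

\begin{example}[Layered cycle]
Let $\Lambda$ be the logarithmic mean, $m\geq3$, and $n\geq1$. Let $\Y=\{y,y'\}$ be an edge, and add layers $\cZ_0,\dots,\cZ_n$ of $m$ points each. Join consecutive layers completely, join $y$ to all of $\cZ_0$, and join $y'$ to all of $\cZ_n$. For the simple random walk we can take $\Delta=2m$. So $\Y$ is local if $n\geq w\sqrt m+C(2m)^{1/3}$.

On the other hand, curves that are uniform on each layer give
\begin{align*}
 \W_\X(\delta_y,\delta_{y'})\leq\frac{\omega_n}{\sqrt m}+2\int_0^1\frac{\mathrm ds}{\sqrt{\Lambda(m(1-s),s)}}\;,
\end{align*}
and the integral tends to $0$ as $m\to\infty$. Hence, for fixed $\theta<1$ and large $m$, the set $\Y$ is not local if $n\leq\theta w\sqrt m$. The transition therefore occurs at $n=(w+o(1))\sqrt m$.

The set $\Y$ is not a retract for any $n$. A retraction would colour $\X$ with two colours so that each point has at most one neighbour of the other colour. Two points of a layer have at least three common neighbours, so each layer has a single colour. This forces all layers, as well as $y$ and $y'$, to have the same colour, contradicting (R1).
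\end{example}

\end{document}
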